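\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\an}{^{\mathrm{an}}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spa}{Spa}\DeclareMathOperator{\Spf}{Spf}
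\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}
\title[Shimura varieties and abeloid varieties]{Quaternionic Shimura varieties as moduli of non-algebraic abeloid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G22; Secondary 14D23, 14G35, 14K10}
\keywords{representability, rigid analytic geometry, abeloid varieties, Shimura varieties}

\begin{abstract}
A $p$-adic abeloid variety with real or quaternionic multiplication can have a Lie algebra which is not free over the totally real field.
Such a variety is not algebraic, and it has no complex analogue.
We prove that the moduli functors of these varieties are nevertheless represented by projective algebraic varieties.
They are the Shimura varieties of quaternion algebras ramified at some real places.
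In positive dimension these Shimura varieties have irrational weight, and have so far been studied through an auxiliary CM field.
Our theorem gives them a direct moduli interpretation at every prime satisfying a parity condition.
The proof trades a non-algebraic family for an algebraic family of twice the dimension, by modifying its $p$-divisible group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Analytic geometry has more compact objects than algebraic geometry, and therefore more moduli problems.
Porta and Yu \cite{PY} proved that a derived analytic moduli functor is representable once it has a good deformation theory and its truncation is representable.
The usual way to represent the truncation is to analytify an algebraic moduli space.
This is impossible when the objects are not algebraic.
One would like to know what the moduli spaces of such objects are, and whether $p$-adic geometry has moduli problems that complex geometry does not have.

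In this paper we solve a family of such problems.
They concern \emph{abeloid varieties}, the smooth proper connected rigid analytic groups.
We refer to \cite{Lu} for their general theory.

Let $C=\C_p$, and fix a field isomorphism $C\simeq\C$.
Let $F$ be a totally real field of degree $g$.
The set $I=\Hom(F,C)$ is the set of real places of $F$.
It is also a disjoint union of subsets $I_{\mathfrak p}$ indexed by the primes $\mathfrak p$ of $F$ above $p$.
Let $D$ be a totally indefinite quaternion algebra over $F$, and let $A$ be an abeloid variety of dimension $2g$ with an action $D\to\End(A)\otimes\Q$.
When $D=M_2(F)$, this amounts to an abeloid variety of dimension $g$ with real multiplication by $F$.

For $\tau\in I$, the $\tau$-eigenspace of $\Lie A$ is a module over $M_2(C)$, so it has even dimension $2r_\tau$.
We call $r=(r_\tau)$ the \emph{signature} of $A$.
For a complex torus every $r_\tau$ equals $1$, a condition that we write as $r=1$.
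Hence an abeloid variety with $r\ne1$ is not algebraic.
We say that $r$ is \emph{balanced} if
\[ r_\tau\in\{0,1,2\}\ \text{ for all }\tau,\qquad \sum_{\tau\in I_{\mathfrak p}}r_\tau=|I_{\mathfrak p}|\ \text{ for all }\mathfrak p\mid p. \]
In this case the set $\Sigma=\{\tau\mid r_\tau\neq1\}$ has even cardinality.
So there is a quaternion algebra $B$ over $F$ which agrees with $D$ at the finite places and whose ramified real places are those in $\Sigma$.
Put $G=\operatorname{Res}_{F/\Q}B^\times$.
For a compact open subgroup $K$ of $G(\A)$, where $\A$ denotes the finite adeles, we have the Shimura variety
\[ \Sh_K(G)=G(\Q)\backslash(\C\setminus\R)^{I\setminus\Sigma}\times G(\A)/K . \]
It is projective if $\Sigma\ne\emptyset$.
Let $\cM_{r,K}$ be the \'etale sheaf of isomorphism classes of families of abeloid varieties with an action of $D$ of signature $r$ and a level $K$ structure (cf.\ Definition \ref{def:M}).
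No polarization enters into this definition.
Here is our main result.

\begin{thm}[Representability, cf.\ Theorem \ref{thm:main}]\label{thm:intro}
Let $r\neq1$.
\begin{enumerate}
\item Abeloid varieties of signature $r$ exist if and only if $r$ is balanced.
\item If $r$ is balanced, then for small $K$ there are isomorphisms
\[ \cM_{r,K}\simeq\Sh_K(G)\an, \]
compatible with change of level and with the action of $G(\A)$.
\end{enumerate}
\end{thm}

The theorem can be read in two directions.
From left to right, it says that these moduli spaces are algebraic and proper, although none of the objects they classify is algebraic.
From right to left, it supplies a missing moduli problem.
When $\emptyset\ne\Sigma\ne I$, the weight of $\Sh_K(G)$ is not defined over $\Q$.
The algebra $B$ does not occur in Albert's list, and $\Sh_K(G)$ has no direct description in terms of abelian varieties (cf.\ \cite[\S6]{De}, \cite{An}).
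By Theorem \ref{thm:intro}, it has one in terms of abeloid varieties whenever $\Sigma$ meets every $I_{\mathfrak p}$ in an even number of elements.
For instance:

\begin{cor}
Assume that $F$ has odd degree $g\ge3$ and a single prime above $p$.
Then every quaternionic Shimura curve over $F$ is, over $\C_p$, a moduli space of abeloid varieties with quaternionic multiplication.
\end{cor}

As an example, let $F=\Q(\cos 2\pi/7)$ and consider abeloid threefolds with an action of $\cO_F$.
If $p\equiv\pm1\pmod 7$, the only signature is $(1,1,1)$.
For all other $p$, the six permutations of $(0,1,2)$ occur as well.
The threefolds of each of these six signatures are classified by the quotient of the upper half plane by the triangle group $(2,3,7)$, which is the corresponding Shimura curve \cite{Sh}.

Let us explain the ideas of the proof.
An abeloid variety $A$ with $r\ne1$ has good reduction.
Its reduction modulo $p$ has a polarization $\lambda$ compatible with $D$, unique up to a scalar.
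This polarization identifies the reduction of the $p$-divisible group $\cG$ of $A$ with its dual, up to isogeny.
It does not lift, because $\cG$ has signature $r$ while $\cG^\vee$ has signature $2-r$.

Now choose a CM extension $E/F$ in which all primes above $p$ split.
The $p$-divisible group of $A\otimes_FE$ is $\cG\times\cG$.
By means of $\lambda$, we may regard $\cG\times\cG^\vee$ as another lift of its reduction.
The polarization extends to the resulting lift $A'$, so $A'$ is algebraic.
Conjugation in $E$ survives as an involution of the reduction of $A'$, which we call a \emph{real structure}.

\begin{thm}[Doubling, cf.\ Theorem \ref{thm:doubling}]
The construction $A\mapsto A'$ identifies families with good reduction and a polarization modulo $p$ with algebraic families of unitary type endowed with a real structure.
\end{thm}

The algebraic families are classified by a unitary Shimura variety.
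The next step is to show that each of them has a real structure locally (cf.\ Proposition \ref{prop:real}).
Here the balancing condition enters a second time.
It forces a ratio of Weil numbers to be a root of unity, and the Tate conjecture for endomorphisms then produces the involution.
In Section \ref{sec:main} we compare real structures with Betti homology in order to remove $E$ from the answer.
Finally, we use the properness of $\Sh_K(G)$ to prove that every family has good reduction.

Several ingredients have a history.
The use of an auxiliary unitary group goes back to Shimura, Deligne and Carayol \cite{Sh,De,Ca}, see also \cite{BZ}.
In characteristic $p$, Helm \cite{He} and Tian--Xiao \cite{TX} relate Shimura varieties of different signatures by modifying $p$-divisible groups.
This idea has grown into the theory of exotic Hecke correspondences \cite{XZ,HS}, and our doubling is inspired by it.
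Individual non-algebraizable formal abelian schemes with many endomorphisms appear in \cite{CCO} and in Petrov's counterexample to Hodge symmetry \cite{Pe}.
To our knowledge, the moduli spaces in Theorem \ref{thm:intro} have not been determined before.

Let us also state the limits of the result.
We do not obtain a general representability criterion for underived functors.
We treat only quaternionic Shimura varieties, and we work over $\C_p$ without descending to a finite extension of $\Q_p$.

\medskip
\paragraph{\textbf{Notations and terminology}}
We denote by $\cO$ the ring of integers of $C$, and by $\A^p$ the finite adeles away from $p$.
We write $F_p=F\otimes\Q_p$, and $F_+^\times$ for the totally positive elements of $F$.
Complex varieties are regarded as varieties over $C$, and $(-)\an$ denotes rigid analytification.
We trivialize Tate twists over $C$.

We fix a positive involution $*$ on $D$.
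It is of orthogonal type, because $D$ is totally indefinite.
A \emph{polarization} may be a positive rational multiple of a polarization in the usual sense.
It is \emph{compatible} if its Rosati involution induces $*$ on $D$.

For balanced $r$, we fix an $F\otimes\A$-algebra isomorphism $D\otimes\A\simeq B\otimes\A$.
We let $V=B\otimes\A$, with $D$ acting on the left, and with $b\in G(\A)$ acting by right multiplication by its conjugate.
Thus $G(\A)=\Aut_{D\otimes\A}(V)$.
A compact open subgroup $K$ is \emph{small} if $G(\Q)\cap xKx^{-1}$ has torsion-free image in $G^{\mathrm{ad}}(\Q)$ for all $x\in G(\A)$.

\section{Basic notions of abeloid varieties}

In this section we define the moduli functor and find the restrictions on the signature.

A \emph{family of abeloid varieties} over a rigid space $T$ is a smooth proper commutative $T$-group with geometrically connected fibers.
We work up to isogeny, that is, we tensor groups of homomorphisms with $\Q$.
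We write $V(A)=V^p(A)\times V_p(A)$ for the rational adelic Tate module.
The signature of a family with an action of $D$ is locally constant.

\begin{defin}\label{def:M}
Let $r$ be balanced.
We denote by $\cM_{r,K}$ the \'etale sheaf on rigid spaces over $C$ associated to the presheaf of isomorphism classes of pairs $(A,\eta K)$.
Here $A$ is a family of abeloid varieties of dimension $2g$ up to isogeny, with an action of $D$ of signature $r$.
The \emph{level structure} $\eta K$ is a monodromy invariant $K$-orbit of $D\otimes\A$-linear isomorphisms $V\to V(A)$.
\end{defin}

The sheafification is needed because $F^\times\cap K$ acts on every pair, just as for Hilbert modular varieties.

An \emph{admissible algebra} $R$ is a flat $\cO$-algebra topologically of finite type.
A \emph{model} of a family over $\Sp R[1/p]$ is a formal abelian scheme $\cA$ over $\Spf R$ with this generic fiber.
A bar denotes reduction modulo $p$.
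A family has \emph{good reduction} if it has a model \'etale locally.

We use two classical theorems.

\begin{thm}[Uniformization, {\cite[\S7.6]{Lu}, \cite{BL}}]\label{thm:unif}
An abeloid variety over an algebraically closed non-archimedean field is the quotient by a lattice of an extension of an abeloid variety with good reduction by a torus.
The extension, the torus and the formal abelian scheme depend functorially on the abeloid variety.
\end{thm}

\begin{thm}[Serre--Tate, {\cite[1.2.1]{Ka}}]\label{thm:ST}
Let $R$ be an admissible algebra.
Formal abelian schemes over $\Spf R$ up to isogeny are equivalent to triples $(X,\cG,\varepsilon)$ up to isogeny.
Here $X$ is an abelian scheme over $R/p$, $\cG$ is a $p$-divisible group over $R$, and $\varepsilon\colon X[p^\infty]\to\bar\cG$ is a quasi-isogeny.
\end{thm}

The usual statement has $\varepsilon$ an isomorphism.
One reduces to it by dividing $X$ by the kernel of $p^n\varepsilon$ for large $n$.

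\begin{lem}\label{lem:extend}
A homomorphism $f$ between the generic fibers of two models $\cA$, $\cB$ extends to the models after an admissible blow-up of the base.
\end{lem}

\begin{proof}
After such a blow-up, the closure $\Gamma\subset\cA\times\cB$ of the graph of $f$ is flat over the base \cite[II, 4.1]{FRG}.
Every closed point of the base lifts to an $\cO$-point $t$.
By flatness, $\Gamma_t$ is the closure of the graph of $f_t$.
By Theorem \ref{thm:unif}, $f_t$ extends over $\cO$, so $\Gamma_t\to\cA_t$ is an isomorphism.
By the fiberwise criterion, $\Gamma\to\cA$ is an isomorphism.
\end{proof}

\begin{lem}\label{lem:average}
An abelian variety $X$ over an algebraically closed field with an action of $D$ has a compatible polarization.
\end{lem}

\begin{proof}
The group $\{d\in D\otimes\R\mid dd^*=1\}\simeq O(2)^g$ is compact and spans $D\otimes\R$.
Averaging the pullbacks of an ample class over this group gives a compatible ample class in $\mathrm{NS}(X)\otimes\R$.
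Compatibility is a rational linear condition and ampleness is an open condition.
So there is also a rational class with both properties.
\end{proof}

\begin{prop}\label{prop:signature}
Let $A$ be an abeloid variety of dimension $2g$ over a complete algebraically closed extension $L$ of $C$.
Suppose that $D$ acts on $A$ with signature $r\neq1$.
Then $A$ has good reduction, $r$ is balanced, and $V(A)\simeq V$.
The dual of its $p$-divisible group has signature $2-r$.
\end{prop}

\begin{proof}
Let $Y$ be the rational cocharacter group of the torus in Theorem \ref{thm:unif}.
It is a $D$-module of dimension at most $2g$ over $\Q$.
A nonzero $D$-module has dimension at least $2g$.
So if $Y\ne0$, then $\Lie A=Y\otimes L$ is free over $F\otimes L$, and $r=1$.
Hence $A$ has a model $\cA$, on which we may assume that $\cO_F$ acts.

Let $X$ be the special fiber of $\cA$, and write $\cG=\cA[p^\infty]=\prod\cG_{\mathfrak p}$.
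The rational Tate and Dieudonn\'e modules of an abelian variety with an action of a number field $F$ are free over the corresponding base changes of $F$.
So $V_\ell(A)$ is free of rank $4$ over $F\otimes\Q_\ell$ for all $\ell$, including $p$.
It is then free of rank one over $D\otimes\Q_\ell$.
For almost all $\ell$, the integral Tate module is a module over a split maximal order, hence free as well.
This proves $V(A)\simeq D\otimes\A$.

The Hodge--Tate sequence \cite{SW}
\[ 0\to\Lie(\cG)\otimes L\to V_p(A)\otimes L\to\Lie(\cG^\vee)^\vee\otimes L\to0 \]
shows that $r_\tau\le2$ and that $\cG^\vee$ has signature $2-r$.
By Lemma \ref{lem:average}, the special fiber of $\cG_{\mathfrak p}$ is isogenous to its dual.
So its dimension $2\sum_{I_{\mathfrak p}}r_\tau$ is half of its height $4|I_{\mathfrak p}|$.
\end{proof}

From now on we fix a balanced signature $r\neq1$.

\section{Polarizations modulo $p$}

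The goal of this section is to construct polarizations on the reductions of models.
We begin with linear algebra.

\begin{lem}\label{lem:forms}
Let $\Phi$ be a finite extension of $F$, and let $\Omega$ be $\Q_\ell$, $\A^p$ or $\A$.
Let $M$ be free of rank one over $D\otimes_F\Phi\otimes\Omega$.
Consider the alternating forms $\beta\colon M\times M\to\Omega$ with
\[ \beta(dx,y)=\beta(x,d^*y),\quad \beta(ax,y)=\beta(x,ay)\qquad(d\in D,\ a\in\Phi). \]
They form a free $\Phi\otimes\Omega$-module of rank one, generated by a perfect form.
An automorphism of $M$ multiplies them by its reduced norm.
\end{lem}

\begin{proof}
Identify $M$ with the algebra, and extend $*$ linearly.
The forms in question are $\Tr_{\Phi/\Q}\Trd(x\epsilon y^*)$ with $\epsilon^*=-\epsilon$.
As $*$ is orthogonal, such $\epsilon$ form a line spanned by a unit of $D$.
We have $b\epsilon b^*=\Nrd(b)\epsilon$, as one checks for $2\times2$ matrices with transposition.
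\end{proof}

Let $R$ be an admissible algebra, and let $X$, $X'$ be abelian schemes over $Z=\Spec R/p$.
Let $P\subset\underline{\Hom}(X,X')\otimes\Q$ be a subfunctor defined by linear equations in $f$ and $f^\vee$, whose coefficients are given homomorphisms over $Z$.

\begin{lem}\label{lem:constant}
Assume that $\dim_\Q P(z)$ is the same for all geometric points $z$ of $Z$.
Then $P$ is a locally constant sheaf on the \'etale site of $Z$, with stalks $P(z)$.
\end{lem}

\begin{proof}
The nilradical of $R/p$ is a union of nilpotent ideals.
By Drinfeld's rigidity lemma \cite[1.1.3]{Ka}, we may replace $Z$ by its reduction, which is of finite type over $\overline{\mathbb F}_p$.
Let $Z'$ be the strict henselization at a closed point $z$.
It suffices to extend a multiple of a given $f\in P(z)$ to $Z'$.
Indeed, a homomorphism over a connected base vanishes once it vanishes on one fiber.

The algebraic space $\underline{\Hom}(X,X')$ is separated and unramified over $Z$, and satisfies the valuative criterion of properness (cf.\ \cite[I.2.7]{FC}).
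Let $\zeta$ be a geometric generic point of $Z'$.
Specialization gives a map $P(\zeta)\to P(z)$.
It is injective, hence bijective.
Since $Z'$ has finitely many generic points, some multiple $nf$ is the specialization of a homomorphism at each of them.
The local scheme of $\underline{\Hom}(X,X')_{Z'}$ at $nf$ is a closed subscheme of $Z'$, by unramifiedness.
It contains all generic points, and $Z'$ is reduced.
So it is $Z'$.
\end{proof}

Let $A$ be a family with good reduction.
A \emph{polarization modulo $p$} of $A$ is, \'etale locally, a compatible polarization of $\bar\cA$ for a model $\cA$.
It induces a pairing on $V^p(A)$, which determines it.
We identify two of them when the pairings agree, so that they form an \'etale sheaf.

\begin{prop}\label{prop:pol}
Let $A$ be a family of signature $r$ with good reduction.
Its polarizations modulo $p$ form a torsor under $F_+^\times$.
\end{prop}

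\begin{proof}
Let $P$ be the functor of symmetric homomorphisms $\bar\cA\to\bar\cA^\vee$ compatible with $*$.
At a geometric point $z$, the space $P(z)\otimes\Q_\ell$ embeds into the line of Lemma \ref{lem:forms}.
By Lemma \ref{lem:average}, $P(z)$ contains a polarization $\lambda$.
So $P(z)=F\lambda$, and its polarizations are the elements of $F_+^\times\lambda$.
Now apply Lemma \ref{lem:constant}.
Being a polarization is an open condition, and \'etale coverings of $R/p$ lift to $\Spf R$.
\end{proof}

\section{Algebraization by doubling}

In this section we relate families of signature $r$ to algebraic families.

Choose a totally imaginary quadratic extension $E/F$ in which all primes above $p$ split.
Fix an isomorphism $E\otimes\Q_p\simeq F_p\times F_p$.
We refer to the resulting two summands of an $E\otimes\Q_p$-module as its \emph{first} and \emph{second factor}.
Each $\tau\in I$ has two extensions $\tau_1,\tau_2\colon E\to C$, numbered accordingly.
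Put $D_E=D\otimes_FE$, and extend $*$ to $D_E$ by conjugation on $E$.
Let $E^1$ be the torus over $\Q$ of elements of $E$ of relative norm one.

\subsection{Unitary families}

A \emph{unitary family} is a polarized abelian scheme $(A',\lambda')$ of dimension $4g$, up to isogeny, with a compatible action of $D_E$, such that
\[ \dim(\Lie A')_{\tau_1}=2r_\tau,\qquad\dim(\Lie A')_{\tau_2}=2(2-r_\tau). \]
Over a rigid space, we mean a family which is locally the analytification of such a family over an affinoid algebra.

\begin{lem}\label{lem:unitary}
A unitary family over a rigid space has \'etale locally a polarized model on which $\cO_E$ acts.
Conversely, a polarized formal abelian scheme is \'etale locally algebraizable.
\end{lem}

\begin{proof}
We may assume that the polarization is integral, and that we are given a full level $N$ structure with $N\ge3$ prime to $p$.
Let $\mathsf A$ be the corresponding quasi-projective moduli scheme over $\cO$ \cite[7.9]{GIT}.
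A map $\Spf R\to\mathsf A$ is locally given by a ring homomorphism.
This proves the second assertion.

For the first, let the base $T$ be affinoid.
After an isogeny, $\cO_E$ acts.
At a point of $T(C)$, the rational cocharacter group of the torus in Theorem \ref{thm:unif} is an $E$-vector space.
If nonzero, it would contribute to every eigenspace of $\Lie A'$.
Since $r\ne1$, one eigenspace vanishes, so the fiber has good reduction.
Thus the preimage in $T$ of the generic fiber of the formal completion of $\mathsf A$ contains $T(C)$.
This preimage is a quasi-compact open subspace, hence equal to $T$.
By Raynaud's theorem \cite[I, 4.1]{FRG}, the classifying map extends to a formal model of $T$.
The endomorphisms extend by Lemma \ref{lem:extend}.
\end{proof}

\begin{defin}
A \emph{real structure} on a unitary family is, \'etale locally, an element $\sigma\in\End(\bar\cA')\otimes\Q$ for a model $\cA'$, such that:
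\begin{enumerate}
\item $\sigma$ is $D$-linear, $E$-antilinear and fixed by the Rosati involution;
\item $\sigma^2=1$.
\end{enumerate}
We identify two real structures when they agree on $V^p(A')$.
\end{defin}

\subsection{The doubling equivalence}

For a polarization or a pairing $\lambda$, we denote by $\lambda_E$ its tensor product over $F$ with the positive form $\Tr_{E/F}(a\bar b)$ on $E$.

\begin{thm}\label{thm:doubling}
\'Etale locally on a rigid space, the following groupoids are equivalent:
\begin{enumerate}
\item pairs $(A,\lambda)$, where $A$ is a family of signature $r$ with good reduction and $\lambda$ is a polarization modulo $p$;
\item triples $(A',\lambda',\sigma)$, where $(A',\lambda')$ is a unitary family and $\sigma$ is a real structure.
\end{enumerate}
The equivalence commutes with scaling the polarizations by $F_+^\times$.
We have $V^p(A')=V^p(A)\otimes_FE$, with the pairing $\lambda_E$ and with $\sigma$ acting by conjugation.
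The first factor of $V_p(A')$ is $V_p(A)$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:extend} and \ref{lem:unitary}, we may work with models.

Start with $(\cA,\lambda)$ and put $\cG=\cA[p^\infty]$.
Let $X'=\bar\cA\otimes_FE$.
Concretely, this is $\bar\cA^2$ with $E$ acting through its regular representation over $F$.
It has the polarization $\lambda_E$ and the involution $\sigma$ given by conjugation.
The decomposition of $E\otimes\Q_p$ and the map $\mathrm{id}\times\lambda$ give quasi-isogenies
\[ X'[p^\infty]\longrightarrow\bar\cG\times\bar\cG\longrightarrow\bar\cG\times\bar\cG^\vee. \]
They are $D_E$-linear if $d\in D$ acts on $\cG^\vee$ by $(d^*)^\vee$.
By Theorem \ref{thm:ST}, the pair $(X',\cG\times\cG^\vee)$ defines a formal abelian scheme $\cA'$ with an action of $D_E$.
On $F_p\times F_p$ the trace form is $a_1b_2+a_2b_1$.
So $\lambda_E$ induces the tautological alternating pairing on $\bar\cG\times\bar\cG^\vee$.
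This pairing lifts to $\cG\times\cG^\vee$.
Hence $\lambda_E$ lifts to a polarization $\lambda'$ of $\cA'$.
The generic fiber has the required signature by Proposition \ref{prop:signature}.
It is a unitary family by Lemma \ref{lem:unitary} and GAGA.

Conversely, start with $(\cA',\lambda',\sigma)$, where $\cO_E$ acts on $\cA'$.
Let $\cG$ be the first factor of $\cA'[p^\infty]$, and let $e=(1+\sigma)/2$.
We first check that $e$ has an image in the isogeny category.
As $\sigma$ exchanges the two factors, the map
\[ (1+\sigma,\,1-\sigma)\colon\bar\cG\times\bar\cG\longrightarrow\bar\cA'[p^\infty] \]
is a quasi-isogeny.
It identifies $e$ with the projection onto the first copy of $\bar\cG$.
So $e$ becomes integral at $p$ after modifying $\bar\cA'$ by an isogeny of $p$-power degree.
At $\ell\ne p$, replace the Tate module $T_\ell$ by $eT_\ell\oplus(1-e)T_\ell$, which changes it for finitely many $\ell$ only.
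Now $e$ is an idempotent endomorphism, and its image $X$ is a direct factor, hence an abelian scheme.

Projection to the first factor is a $D$-linear quasi-isogeny $X[p^\infty]\to\bar\cG$.
By Theorem \ref{thm:ST}, the pair $(X,\cG)$ defines a model $\cA$ of signature $r$.
The natural map $X\otimes_FE\to\bar\cA'$ is a quasi-isogeny.
Since $\sigma$ is self-adjoint, the images of $e$ and $1-e$ are orthogonal.
Hence $\lambda'=\lambda_E$ modulo $p$, where $\lambda$ is half the restriction of $\lambda'$ to $X$.
Finally, $\lambda'$ identifies the second factor of $\cA'[p^\infty]$ with $\cG^\vee$ up to isogeny.
So the two constructions are inverse to each other.
The remaining assertions can be read off from the first construction.
\end{proof}

\subsection{Existence of real structures}

Let $\beta$ be a perfect form on $V$ as in Lemma \ref{lem:forms}.
Equip $V\otimes_FE$ with the form $\beta_E$ and the conjugation $\sigma_0$.
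By a \emph{similitude} we mean a $D_E$-linear isomorphism which preserves the pairings up to a unit of the appropriate base change of $F$, called the multiplier.

\begin{prop}\label{prop:real}
Let $(A',\lambda')$ be a unitary family over a rigid space.
Assume that the stalks of $V(A')$ are similar to $V\otimes_FE$.
Then its real structures form a torsor under $E^1(\Q)$.
\end{prop}

\begin{proof}
Choose a model over $R$.
Let $P$ be the functor of $D$-linear, $E$-antilinear and self-adjoint elements of $\End(\bar\cA')\otimes\Q$.
For $\ell\ne p$, let $P_\ell\subset\End V_\ell(\bar\cA')$ be the local system defined by the same conditions.
The map $\sigma\mapsto\lambda'(\sigma x,y)$ identifies $P_\ell$ with the forms of Lemma \ref{lem:forms} for $\Phi=E$, with values in $\Q_\ell(1)$.
So $P_\ell$ is free of rank one over $E\otimes\Q_\ell$.

We claim that $P(z)$ has dimension one over $E$ for every geometric point $z$.
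The reduced special fiber and all the data descend to a scheme $Z_0$ of finite type over a finite field.
Let $\chi$ be the character of $P_\ell$ on $Z_0$.
At a closed point with $q$ elements, let $\alpha\in E^\times$ be the determinant over $E$ of the Frobenius endomorphism.
The Tate module has rank $4$ over $E\otimes\Q_\ell$, and the determinant is the square of the reduced norm.
By Lemma \ref{lem:forms}, the value of $\chi^2$ on Frobenius is $q^2/\alpha$.

The number $\alpha$ is a unit away from $p$, and all its complex absolute values are $q^2$.
Let $\mathfrak q$ be a prime of $E$ above $\mathfrak p$.
The sum of the slopes of the $\mathfrak q$-divisible group is its dimension (cf.\ \cite{Ta}), so
\[ \frac{v_{\mathfrak q}(\alpha)}{v_{\mathfrak q}(q)}=\frac{\dim\cA'[\mathfrak q^\infty]}{|I_{\mathfrak p}|}. \]
This dimension is $2\sum_{I_{\mathfrak p}}r_\tau$ or $2\sum_{I_{\mathfrak p}}(2-r_\tau)$.
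As $r$ is balanced, the ratio is $2$ in both cases.
Thus $q^2/\alpha$ has absolute value one at every place, and is a root of unity of $E$.

Let $y$ be any point of $Z_0$.
By the Chebotarev theorem on a normal dense open subset of its closure, $\chi$ has finite order on the Galois group of $\kappa(y)$.
For an abelian variety $X$ over a finitely generated field of characteristic $p$, the theorem of Tate, Zarhin and Mori identifies $\End(X)\otimes\Q_\ell$ with the Galois invariants of $\End V_\ell(X)$ (cf.\ \cite[XII.2.5]{MB}).
Applying it over a finite extension of $\kappa(y)$ which kills $\chi$ proves the claim.

By Lemma \ref{lem:constant}, $P$ is a locally constant sheaf of $E$-lines.
Let $\sigma$ be a local generator.
Under a similitude with $V\otimes_FE$, it acts on $V_\ell$ as $c_\ell\sigma_0$ with $c_\ell\in(E\otimes\Q_\ell)^\times$.
So $\sigma^2$ acts as the scalar $c_\ell\bar c_\ell$.
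It follows that $\sigma^2$ is an element $a\in F^\times$, which is a local norm from $E$ at the finite places away from $p$.
It is a local norm above $p$, because $E$ splits there.
It is totally positive by the positivity of the Rosati involution.
By the Hasse norm theorem, $a=c\bar c$ for some $c\in E^\times$.
Then $c^{-1}\sigma$ is a real structure, and the others are its multiples by $E^1(\Q)$.
\end{proof}

\section{The representability theorem}\label{sec:main}

We now prove the main theorem.

\begin{thm}\label{thm:main}
Let $r\ne1$ be balanced.
For small $K$ there are isomorphisms $\cM_{r,K}\simeq\Sh_K(G)\an$, compatible with change of level and with the action of $G(\A)$.
For arbitrary $K$ they induce a bijection $\cM_{r,K}(C)\simeq\Sh_K(G)(C)$.
\end{thm}

Together with Proposition \ref{prop:signature}, this gives Theorem \ref{thm:intro}.
We classify unitary families in Section \ref{sec:unitary}, families with good reduction in Section \ref{sec:good}, and arbitrary families in Section \ref{sec:all}.

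\subsection{The unitary Shimura variety}\label{sec:unitary}

This subsection follows \cite[\S6]{De}.
Since $E$ has no real place, there is an isomorphism $D_E\simeq B\otimes_FE$.
Let $W=B\otimes_FE$, viewed as a left $D_E$-module, with $G$ acting as it does on $V$.
Let $\dagger$ be the tensor product of the conjugations of $B$ and $E$.
By the Skolem--Noether theorem and Hilbert's theorem 90, we have $d^*=\gamma^{-1}d^\dagger\gamma$ for a unit $\gamma$ with $\gamma^\dagger=-\gamma$.
Put
\[ \psi(x,y)=\Tr_{E/\Q}\Trd(x^\dagger\gamma y). \]
This form is alternating, and $\psi(dx,y)=\psi(x,d^*y)$.
Its group of similitudes $H$ is generated by $G$ and the central torus $E^\times$.
The multiplier is $c(bz)=\Nrd(b)z\bar z$.
The map $\nu(bz)=z/\bar z$ gives an exact sequence
\[ 1\to G\to H\xrightarrow{\ \nu\ }E^1\to1 . \]
By Hilbert's theorem 90, the center of $H$ surjects onto $E^1$ on rational and on adelic points.
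A subscript $+$ denotes the rational elements with totally positive multiplier.

Let $X^+$ be the set of $D_E$-linear complex structures on $W\otimes\R$ polarized by $\psi$.
It is a single conjugacy class under the real unitary group \cite[\S4]{Ko}.
The special unitary group is the norm one group of $B$.
So $X^+$ is a connected component of $(\C\setminus\R)^{I\setminus\Sigma}$.
The signature is $(1,1)$ outside $\Sigma$, and is $(2,0)$ or $(0,2)$ on $\Sigma$.
The last two cases are exchanged by changing the sign of $\psi$ at the place concerned.
After multiplying $\gamma$ by an element of $F^\times$, we may therefore assume that the signature is that of a unitary family.

By the Skolem--Noether theorem, there is a $D_E$-linear $G(\A)$-equivariant isomorphism
\begin{equation}\label{eq:identification}
W\otimes\A\simeq V\otimes_FE .
\end{equation}
It is a similitude, because $\psi$ and $\beta_E$ induce the same involution on the commutant of $D_E$.
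We use it to regard $\sigma_0$ as an involution of $W\otimes\A$.
Then $h\sigma_0h^{-1}=\nu(h)\sigma_0$ for $h\in H(\A)$.
The two factors of $W\otimes\Q_p$ are dual under $\psi$.
So the action on the first factor and the multiplier give an isomorphism
\begin{equation}\label{eq:Hp}
H(\Q_p)\simeq G(\Q_p)\times F_p^\times .
\end{equation}

Let $K'\subset H(\A)$ be a compact open subgroup such that
\begin{equation}\label{eq:small}
K'\text{ has neat image in }G^{\mathrm{ad}}(\A),\qquad -1\notin K',\qquad E^1(\Q)\cap\nu(K')=1 .
\end{equation}
Let $\cN_{K'}$ be the \'etale sheaf of isomorphism classes of triples $(A',F_+^\times\lambda',\eta'K')$.
Here $(A',\lambda')$ is a unitary family, and $\eta'K'$ is a monodromy invariant orbit of similitudes $W\otimes\A\to V(A')$.

\begin{lem}\label{lem:PEL}
The sheaf $\cN_{K'}$ is represented by the analytification of
\[ \Sh_{K'}(H)=H(\Q)_+\backslash X^+\times H(\A)/K' . \]
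The automorphisms of a triple lie in $F^\times$.
\end{lem}

\begin{proof}
Consider a triple over $\C$, and let $W'=H_1(A',\Q)$.
The polarization induces a unitary involution on the quaternion $E$-algebra $\End_{D_E}(W')$.
By a theorem of Albert, this involution comes from a unique quaternion $F$-subalgebra $B'$ \cite[2.22]{KMRT}.
The level structure shows that $B'$ and $B$ agree at the finite places.
The signature shows that they agree at the real places.
So $B'\simeq B$, and there is a similitude $W\to W'$.
Its multiplier is positive on $\Sigma$, because the signatures agree.
Composing with an element of $B^\times$, we make it totally positive.
The similitude is then unique up to $H(\Q)_+$.

Hence triples over $\C$ are classified by $\Sh_{K'}(H)$, and their automorphism groups are the stabilizers in $H(\Q)_+$.
By \eqref{eq:small}, these are central and killed by $\nu$, so they lie in $F^\times$.

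If we remember $\lambda'$ itself, no automorphism is left, since $-1\notin K'$.
For each class of multipliers we then have a usual PEL moduli problem, represented by a smooth quasi-projective scheme (cf.\ \cite[\S5]{Ko}).
Its analytification classifies the same objects over rigid spaces.
By the above, the disjoint union of these schemes is
\[ H(\Q)_+\backslash\bigl(F_+^\times\times X^+\times H(\A)/K'\bigr). \]
It is an \'etale covering of $\Sh_{K'}(H)$, and $F_+^\times$ acts transitively on the fibers.
The sheaf $\cN_{K'}$ is its quotient by $F_+^\times$, so the lemma follows.
\end{proof}

\subsection{Families with good reduction}\label{sec:good}

We first normalize \eqref{eq:identification}.
Let $\Gamma\subset G^{\mathrm{der}}(\Q)$ be a neat congruence subgroup.
Over $S=\Gamma\backslash X^+$ there is a unitary family $A'$ with homology $(W,\psi)$.
Since $\Gamma$ commutes with $\sigma_0$, each $t\sigma_0$ with $t\in E^1(\A^p)$ defines an endomorphism of $V^p(A')$ over $S$.
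A local real structure acts on $V^p(A')$ by one of these endomorphisms.
By Proposition \ref{prop:real} and the connectedness of $S\an$, the elements $t$ which occur form a single coset of $E^1(\Q)$.
This coset does not change when we shrink $\Gamma$, so it does not depend on $\Gamma$.
Choose $t$ in it, and write $t=z/\bar z$ with $z\in(E\otimes\A^p)^\times$.
After modifying \eqref{eq:identification} by the central element $z$, we may assume:
\begin{equation}\label{eq:normal}
\text{for every }\Gamma,\text{ the prime-to-}p\text{ part of }\sigma_0\text{ is a real structure on }A'.
\end{equation}

Let $\widetilde\cN_{K'}$ be the sheaf of isomorphism classes of triples together with a real structure.
Automorphisms of triples fix real structures, by Lemma \ref{lem:PEL}.
So $\widetilde\cN_{K'}$ is an $E^1(\Q)$-torsor over $\cN_{K'}$, by Proposition \ref{prop:real}.

\begin{lem}\label{lem:torsor}
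We have $\widetilde\cN_{K'}\simeq\bigl(G(\Q)_+\backslash X^+\times H(\A)/K'\bigr)\an$, compatibly with the action of $H(\A)$.
\end{lem}

\begin{proof}
For $h\in H(\A)$, the group $H(\Q)_+\cap hK'h^{-1}$ lies in $G(\Q)$, by \eqref{eq:small}.
Hence the right hand side is a disjoint union of copies of connected components of $\cN_{K'}$.
It is a torsor over $\cN_{K'}$ under $H(\Q)_+/G(\Q)_+=E^1(\Q)$.
Since $G(\Q)$ commutes with $\sigma_0$, condition \eqref{eq:normal} gives a map from this torsor to $\widetilde\cN_{K'}$.
The relation $h\sigma_0h^{-1}=\nu(h)\sigma_0$ shows that this map is bijective on fibers.
It commutes with $H(\A)$, which changes only the level structure.
\end{proof}

Let $\cM^{\mathrm{good}}_{r,K}\subset\cM_{r,K}$ be the subsheaf of families with good reduction.

\begin{prop}\label{prop:good}
Theorem \ref{thm:main} holds for $\cM^{\mathrm{good}}_{r,K}$.
\end{prop}

\begin{proof}
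Assume first that $K=K^pK_p$, where $K^p$ has neat adjoint image and does not contain $-1$.
Choose compact open subgroups $U^p\subset(E\otimes\A^p)^\times$ and $U_p\subset F_p^\times$.
Using \eqref{eq:Hp}, put
\[ K'=K^pU^p\times(K_p\times U_p). \]
For $U^p$ sufficiently small, we have $K^pU^p\cap G(\A^p)=K^p$, and \eqref{eq:small} holds.
For the last condition in \eqref{eq:small}, note that the elements of $E^1(\Q)$ lying in a compact subgroup of $E^1(\A)$ are roots of unity.

Let $\cN^0\subset\widetilde\cN_{K'}$ be the open and closed locus where $\eta'$ can be chosen, within its orbit, to carry $\sigma_0$ to $\sigma$ away from $p$.
In Lemma \ref{lem:torsor}, this means that the prime-to-$p$ part of $h\in H(\A)$ lies in $G(\A^p)U^p$.
Therefore
\[ \cN^0\simeq\Bigl(G(\Q)_+\backslash\bigl(X^+\times G(\A)/K\times F_p^\times/U_p\bigr)\Bigr)\an , \]
where $G(\Q)_+$ acts on the last factor through the reduced norm.
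This is an \'etale covering of $\Sh_K(G)\an$, and $F_p^\times$ acts transitively on its fibers.
So $\Sh_K(G)\an$ is the quotient sheaf $\cN^0/F_p^\times$.

On the other hand, Theorem \ref{thm:doubling} gives a map $\pi\colon\cN^0\to\cM^{\mathrm{good}}_{r,K}$.
Away from $p$, the level structure $\eta$ is the restriction of $\eta'$ to the fixed part of $\sigma_0$.
It is well defined modulo $K^p$.
At $p$, it is the restriction of $\eta'$ to the first factor.
The map $\pi$ is invariant under $F_p^\times$.

The map $\pi$ is locally surjective.
Indeed, given $(A,\eta K)$, choose $\lambda$ locally by Proposition \ref{prop:pol} and form $(A',\lambda',\sigma)$.
Away from $p$, put $\eta'=\eta\otimes1$.
This is a similitude by Lemma \ref{lem:forms}.
At $p$, let $\eta'$ be the similitude of multiplier one which restricts to $\eta$ on the first factor.

Suppose that two sections of $\cN^0$ have the same image under $\pi$.
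Locally there is an isomorphism between the two pairs $(A,\eta K)$.
By Proposition \ref{prop:pol}, it matches the polarizations modulo $p$ up to $F_+^\times$.
By Theorem \ref{thm:doubling}, it induces an isomorphism between the data $(A',F_+^\times\lambda',\sigma)$.
This isomorphism matches the level structures away from $p$ and on the first factor at $p$.
Only the multipliers at $p$ can differ.
So the two sections differ locally by an element of $F_p^\times$.

We conclude that $\cM^{\mathrm{good}}_{r,K}\simeq\cN^0/F_p^\times\simeq\Sh_K(G)\an$.
Over the image of $X^+\times\{b\}$, this isomorphism is given by the family attached to $(W,\psi,\sigma_0)$, with the level structure $b\in G(\A)$.
So it does not depend on $U^p$ or $U_p$, and it is compatible with change of level and with $G(\A)$.

For general $K$, choose an open normal subgroup $K_1$ of the above form and divide both sides by $K/K_1$.
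On $C$-points this gives the asserted bijection.
If $K$ is small, then $\Sh_{K_1}(G)\to\Sh_K(G)$ is a finite \'etale Galois covering, so the quotient sheaf is $\Sh_K(G)\an$.
\end{proof}

\subsection{Arbitrary families}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:good}, it remains to show that every family $A\to T$ of signature $r$ has good reduction.
Regard $T$ as an adic space.
Let $x\colon\Spa(L,L^+)\to T$ be the geometric point given by the completed algebraic closure of the residue field at a point of $T$.
By Proposition \ref{prop:spread} below, it suffices to find a formal abelian scheme over $L^+$ with generic fiber $A_x$.
If $L^+=\cO_L$, this is Proposition \ref{prop:signature}.

In general, let $x_0\colon\Spa(L,\cO_L)\to T$ be the rank one generization of $x$.
By the case just treated, $A$ has good reduction on an \'etale neighborhood of $x_0$.
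After choosing a level structure of small level $K$, we obtain a map $\Spa(L,\cO_L)\to\Sh_K(G)\an$.
Since $\Sh_K(G)$ is projective, it extends to $\Spa(L,L^+)$.
The extension lifts to an \'etale covering which carries a model of the classified family.
Pulling back, we obtain a formal abelian scheme $\cB$ over $L^+$ whose generic fiber is isogenous to $A_x$ over $\Spa(L,\cO_L)$.

Restriction from $\Spa(L,L^+)$ to $\Spa(L,\cO_L)$ is fully faithful on proper adic spaces (cf.\ \cite{KW}).
So $A_x$ is the quotient of the generic fiber of $\cB$ by a finite subgroup.
As $L^+$ is a valuation ring, the closure of this subgroup in $\cB$ is finite and flat.
The quotient of $\cB$ by this closure has generic fiber $A_x$.
\end{proof}

\begin{rem}
Let $D=M_2(F)$ and $\Sigma\ne I$.
The monodromy of the $g$-dimensional abeloid varieties over $\Gamma\backslash X^+$ is the sum of the two-dimensional representations $\Gamma\to(B\otimes_{F,\tau}\C)^\times$.
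These are pairwise non-isomorphic, and are quaternionic for $\tau\in\Sigma$.
Their sum is therefore not defined over $\R$.
So no family of complex tori, algebraic or not, has the same Tate modules.
\end{rem}

\section{Appendix: spreading out good reduction}

We prove here the approximation statement used in Section \ref{sec:all}.

\begin{prop}\label{prop:spread}
Let $A\to T$ be a family of abeloid varieties of dimension $d$.
Let $x\colon\Spa(L,L^+)\to T$ be given by the completed algebraic closure of the residue field at a point.
Suppose that $A_x$ is the generic fiber of a formal abelian scheme $\cA$ over $L^+$.
Then $A$ has a model over an \'etale neighborhood of $x$.
\end{prop}

\begin{proof}
Consider the filtered system of admissible algebras $R_i$, with \'etale maps $T_i=\Sp R_i[1/p]\to T$ and homomorphisms $R_i\to L^+$ lifting $x$.
We use two facts.
\begin{enumerate}
\item[(a)] We have $\varinjlim R_i/p^n=L^+/p^n$ for all $n$.
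Indeed, the functions on the $T_i$ have dense image in $L$.
A function with $|f(x)|\le1$ lies in some $R_j$, by rational localization.
\item[(b)] Let $Y$ be quasi-compact and quasi-separated over $T_i$, with base changes $Y_j$ and $Y_x$.
Then $|Y_x|=\varprojlim|Y_j|$.
The category of quasi-compact quasi-separated \'etale spaces over $Y_x$ is the colimit of those over the $Y_j$ \cite[\S\S2.4--2.5]{Hu}.
\end{enumerate}
From (a) we deduce:
\begin{enumerate}
\item[(c)] Let $\Spf Q_i$ be smooth over $R_i$, and let $f\in Q_i[1/p]$ become integral over $L^+$.
Then $f$ becomes integral over some $R_j$.
\end{enumerate}
Indeed, if $p^nf\in Q_i$, then its class vanishes in $\varinjlim Q_j/p^n$.

We first spread out one chart.
Let $\xi\in A_x$ be the Gauss point attached to the generic point of the closed fiber of $\cA$.
The generic fibers of the affine open subsets of $\cA$ meeting the closed fiber form a basis of neighborhoods of $\xi$.
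Choose an affinoid neighborhood $N\subset A$ of the image of $\xi$, with relative \'etale coordinates $y=(y_1,\dots,y_d)$.
Choose $\Spf Q\subset\cA$ meeting the closed fiber, whose generic fiber $Y$ lies in $N_x$.
After rescaling, $y\in Q^d$.

By (a) and the lifting of smooth algebras, $\Spf Q$ is the base change of a smooth formal scheme $\Spf Q_i$ over some $R_i$.
Let $Y_i$ be its generic fiber.
The Jacobian ideal of $y$ contains some $p^m$.
After increasing $i$, choose $y'\in Q_i^d$ with $y'\equiv y\pmod{p^{2m+1}}$.
By Newton's method, an automorphism of $Q$ congruent to the identity modulo $p$ carries $y$ to $y'$.
So we may assume that $y\in Q_i^d$.
By (b), for large $i$ these functions are \'etale coordinates on $Y_i$.
The inclusion $Y\subset N_x$ is now a morphism of \'etale spaces over a polydisk.
By (b) again, it descends to an open immersion $Y_i\to A\times_TT_i$.

We obtain the other charts by translation.
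Torsion points of order prime to $p$ are Zariski dense in the closed fiber of $\cA$.
So finitely many translates of $\Spf Q$ by such torsion sections cover $\cA$.
By (b), for large $i$ these sections are defined over $T_i$, and the corresponding translates of $Y_i$ cover $A\times_TT_i$.
For the same reason, their intersections are the generic fibers of open formal subschemes of $\Spf Q_i$.
The transition maps are integral over $L^+$.
Applying (c) to topological generators on affine pieces, we make them integral over $R_i$.
The charts then glue to a smooth formal scheme $\cA_i$, with generic fiber $A\times_TT_i$ and with base change $\cA$ to $L^+$.

By the same use of (b) and (c), the zero section, the multiplication and the inverse extend to $\cA_i$ for large $i$.
Finally, $\cA/p$ is proper with geometrically connected fibers.
By (a), so is $\cA_i/p$ for large $i$.
Hence $\cA_i$ is a formal abelian scheme.
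\end{proof}

\begin{thebibliography}{99}
\bibitem{An} Y. Andr\'e, \emph{Period mappings and differential equations. From $\C$ to $\C_p$}, MSJ Memoirs 12, 2003.
\bibitem{BL} S. Bosch and W. L\"utkebohmert, Degenerating abelian varieties, \emph{Topology} 30 (1991).
\bibitem{FRG} S. Bosch and W. L\"utkebohmert, Formal and rigid geometry I, II, \emph{Math. Ann.} 295, 296 (1993).
\bibitem{BZ} J.-F. Boutot and T. Zink, On the $p$-adic uniformization of quaternionic Shimura curves, arXiv:2212.06886.
\bibitem{Ca} H. Carayol, Sur la mauvaise r\'eduction des courbes de Shimura, \emph{Compositio Math.} 59 (1986).
\bibitem{CCO} C.-L. Chai, B. Conrad and F. Oort, \emph{Complex multiplication and lifting problems}, AMS, 2014.
\bibitem{De} P. Deligne, Travaux de Shimura, \emph{S\'eminaire Bourbaki} 389 (1971).
\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
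\bibitem{He} D. Helm, A geometric Jacquet--Langlands correspondence for $U(2)$ Shimura varieties, \emph{Israel J. Math.} 187 (2012).
\bibitem{HS} P. van Hoften and J. Sempliner, A geometric Jacquet--Langlands correspondence for Shimura varieties, arXiv:2609.08549.
\bibitem{Hu} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.
\bibitem{KW} S. Kaib and A. Werner, Abeloid varieties over higher rank valued fields: Raynaud uniformization and N\'eron models, arXiv:2610.01354.
\bibitem{Ka} N. Katz, Serre--Tate local moduli, in \emph{Surfaces alg\'ebriques}, Lecture Notes in Math. 868, 1981.
\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, AMS, 1998.
\bibitem{Ko} R. Kottwitz, Points on some Shimura varieties over finite fields, \emph{J. Amer. Math. Soc.} 5 (1992).
\bibitem{Lu} W. L\"utkebohmert, \emph{Rigid geometry of curves and their Jacobians}, Springer, 2016.
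\bibitem{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129, 1985.
\bibitem{GIT} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.
\bibitem{Pe} A. Petrov, Rigid-analytic varieties with projective reduction violating Hodge symmetry, \emph{Compositio Math.} 157 (2021).
\bibitem{PY} M. Porta and T. Y. Yu, Representability theorem in derived analytic geometry, \emph{J. Eur. Math. Soc.} 22 (2020).
\bibitem{SW} P. Scholze and J. Weinstein, Moduli of $p$-divisible groups, \emph{Cambridge J. Math.} 1 (2013).
\bibitem{Sh} G. Shimura, Construction of class fields and zeta functions of algebraic curves, \emph{Ann. of Math.} 85 (1967).
\bibitem{Ta} J. Tate, Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini, \emph{S\'eminaire Bourbaki} 352 (1968).
\bibitem{TX} Y. Tian and L. Xiao, On Goren--Oort stratification for quaternionic Shimura varieties, \emph{Compositio Math.} 152 (2016).
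\bibitem{XZ} L. Xiao and X. Zhu, Cycles on Shimura varieties via geometric Satake, arXiv:1707.05700.
\end{thebibliography}
\end{document}
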